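\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pvd}{\operatorname{pvd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\kk}{\Bbbk}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ten}{\otimes}

\begin{document}

\title[Cluster algebras without additive categorification]{Skew-symmetrizable cluster algebras without additive categorification}
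\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster categories and Higgs categories categorify cluster algebras whose exchange matrices are skew-symmetric. Fomin and Zelevinsky's definition allows arbitrary skew-symmetrizable matrices. For these, categorifications have been obtained in special cases by means of species, group actions and quivers with loops.

In this paper, we show that the general problem has no solution. We exhibit a cluster algebra of rank $10$ whose exchange relations cannot be lifted to conflations between rigid objects of any Krull--Schmidt extriangulated category. We also exhibit one whose $g$-vector fan is not contained in the $g$-fan of any finite-dimensional algebra. In the other direction, we use noncommutative division algebras to construct cluster categories for a new class of skew-symmetrizable matrices, which contains all those of rank at most $5$. For categories without loops over a perfect field, the bound $5$ is optimal.
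\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra in the sense of Fomin and Zelevinsky~\cite{FZ02} is governed by a skew-symmetrizable integer matrix $B=(b_{ij})$. Up to coefficients, its exchange relations read
$$x_kx_k'=\prod_j x_j^{[b_{jk}]_+}+\prod_j x_j^{[-b_{jk}]_+}.$$
In an additive categorification, the cluster variables $x_j$ are replaced by rigid objects $T_j$, and each exchange relation by a pair of triangles or short exact sequences
\begin{equation}\label{eq:intro}
T_k'\longrightarrow\bigoplus_j T_j^{[b_{jk}]_+}\longrightarrow T_k,
\qquad
T_k\longrightarrow\bigoplus_j T_j^{[-b_{jk}]_+}\longrightarrow T_k'.
\end{equation}

When $B$ is skew-symmetric, this can always be done. The acyclic case is due to Buan--Marsh--Reineke--Reiten--Todorov~\cite{BMRRT}. Building on the quivers with potential of Derksen--Weyman--Zelevinsky~\cite{DWZ}, the general case was obtained by Amiot~\cite{Am}, Keller--Yang~\cite{KY} and Plamondon~\cite{Pl}. Coefficients are accounted for by the Frobenius categories of Geiss--Leclerc--Schr\"oer~\cite{GLS06} and, more generally, by the Higgs categories of Wu~\cite{Wu} and Keller--Wu~\cite{KW}. The latter are extriangulated in the sense of Nakaoka--Palu~\cite{NP}.

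Much work has gone into extending this theory to skew-symmetrizable matrices. Acyclic matrices can be treated with hereditary species, see~\cite{Ru}. Demonet~\cite{De} used group actions. Labardini-Fragoso and Zelevinsky~\cite{LZ} developed species with potential for skew-symmetrizers with pairwise coprime entries, and Geuenich and Labardini-Fragoso~\cite{GL} did so for surfaces with orbifold points. Quivers with loops were used by Buan--Marsh--Vatne~\cite{BMV} and by Geiss--Leclerc--Schr\"oer~\cite{GLS17}. It is known that particular models can fail: some matrices have no unfolding~\cite{FST,LZ}, and a species built from field extensions need not carry a non-degenerate potential~\cite{GL}. This left open whether some other model could cover all cluster algebras.

The aim of this paper is to show that none can, and to locate the point where categorification breaks down. We work with a weak form of the \emph{cluster structures} of~\cite{BIRS,BMV}, see Definition~\ref{def:cs}. It asks only for rigid objects with semilocal endomorphism rings and for the conflations~\eqref{eq:intro}, up to coefficient objects. We assume no ground field, no Hom-finiteness and no Calabi--Yau property. Loops and decomposable objects are allowed.

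The paper is organized as follows. Section~\ref{s:prelim} contains the definitions. In Section~\ref{s:bimod}, we attach rings and bimodules to each seed of a cluster structure and study how they change under mutation. In Section~\ref{s:nogo}, we consider, for coprime positive integers $r$ and $s$, the matrix $B(r,s)$ of the weighted quiver
\begin{equation}\label{eq:quiver}
\begin{tikzcd}
& p_u \arrow[dl] & q_u \arrow[dl] & \\
1\arrow[r] & 2\arrow[r] & 3\arrow[r]\arrow[ul] & 4\arrow[ul]
\end{tikzcd}
\qquad (0\leqslant u\leqslant rs).
\end{equation}
Here $1$, $3$ and the $p_u$ have weight $r$, while $2$, $4$ and the $q_u$ have weight $s$. Our main result is the following.

\begin{Thm}[Theorem~\ref{thm:nogo}]\label{thm:A}
If $rs$ is not a square, then no extriangulated category has a cluster structure of type $B(r,s)$. In particular, the cluster algebras of rank $10$ with exchange matrix $B(1,2)$ have no additive categorification, whatever the coefficients.
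\end{Thm}

A cluster structure is \emph{of species type} if it is defined over a perfect field and the rings attached to the vertices are finite-dimensional division algebras. For indecomposable objects in a Hom-finite category, this is the usual condition that there are no loops. Under this condition, we find in Section~\ref{s:six} a smaller counterexample.

\begin{Thm}[Theorem~\ref{thm:six}]\label{thm:B}
There is a skew-symmetrizable $6\times6$ matrix which admits no cluster structure of species type.
\end{Thm}

Section~\ref{s:exist} is devoted to existence. We consider the following condition on a skew-symmetrizer $(d_1,\ldots,d_n)$, where $v_p$ denotes the $p$-adic valuation.
\begin{itemize}
\item[$(*)$] For each prime $p$, there is a parity such that no integer of that parity occurs more than twice in the list $v_p(d_1),\ldots,v_p(d_n)$.
\end{itemize}
It holds when the $d_i$ are pairwise coprime, which is the case treated in~\cite{LZ}. It also holds when all products $d_id_j$ are squares, and it always holds for $n\leqslant5$.

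\begin{Thm}[Theorem~\ref{thm:exist}]\label{thm:C}
Suppose that $B$ has a skew-symmetrizer satisfying $(*)$. Then there is a Ginzburg dg algebra $\Gamma$ of a species with potential, over a field of characteristic $0$, such that $\per\Gamma/\pvd\Gamma$ has a cluster structure of type $B$. This structure is of species type and consists of indecomposable objects.
\end{Thm}

Together, these theorems give two sharp statements.

\begin{Cor}[Corollary~\ref{cor:sharp}]
\leavevmode
\begin{itemize}
\item[a)] Let $\Delta$ be a set of positive integers. All matrices having a skew-symmetrizer with entries in $\Delta$ admit a cluster structure if and only if $dd'$ is a square for all $d,d'\in\Delta$.
\item[b)] All skew-symmetrizable $n\times n$ matrices admit a cluster structure of species type if and only if $n\leqslant5$.
\end{itemize}
\end{Cor}

We do not know whether loops help in ranks $6$ to $9$, and we do not construct cluster characters for the categories of Theorem~\ref{thm:C}.

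Models based on $\tau$-tilting theory~\cite{AIR} lift only one of the two sequences~\eqref{eq:intro}, so Theorem~\ref{thm:A} does not apply to them. We rule them out in the last section.

\begin{Thm}[Theorem~\ref{thm:fan}]
There is a skew-symmetrizable $10\times10$ matrix whose $g$-vector fan is not a subfan of the $g$-fan of any finite-dimensional algebra over any field.
\end{Thm}

Let us indicate the idea behind Theorem~\ref{thm:A}. After mutation at $2$, the vertices $1$ and $3$ are joined by $rs$ arrows. The vertices $p_u$ act as a projective frame for these arrows, much as the arms of a canonical algebra mark points on a projective line. They force the bimodule of the path $1\to2\to3$ to be a sum of copies of one invertible bimodule. The $q_u$ do the same for $2\to3\to4$. It follows that the bimodule of the middle arrow is described by a central simple algebra of dimension $rs$, so that $rs$ is a square.

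\section*{Notation and conventions}
We put $[a]_+=\max(a,0)$ and write $gf$ for the morphism $f$ followed by $g$. The centre of a ring $A$ is $Z(A)$. For a class $\mathcal X$ of objects, $\add\mathcal X$ consists of the direct summands of finite sums of objects of $\mathcal X$. The \emph{rank} of a cluster algebra or of an exchange matrix is its number of mutable vertices. A bimodule has \emph{ranks $(a,b)$} if it is free of rank $a$ as a left module and free of rank $b$ as a right module. When there is a ground field, it acts centrally on all bimodules.

\section{Preliminaries}\label{s:prelim}

\subsection{Exchange matrices}
An integer $n\times n$ matrix $B$ is \emph{skew-symmetrizable} if there are positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$. We write $i\to j$ if $b_{ij}>0$, and we call $i$ and $j$ \emph{adjacent} if $b_{ij}\neq0$. A quiver without loops or $2$-cycles, with a weight $d_i$ at each vertex, defines such a matrix: if there are $m>0$ arrows from $i$ to $j$, then
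$$b_{ij}=\frac{m\,d_j}{\gcd(d_i,d_j)},\qquad b_{ji}=-\frac{m\,d_i}{\gcd(d_i,d_j)}.$$
The mutation $\mu_k$ changes the signs in row and column $k$, and adds
$$[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$$
to each other entry $b_{ij}$. Let $\TT_n$ be the $n$-regular tree with root $t_0$. The neighbour of $t$ in direction $k$ is denoted by $\mu_kt$. The matrices $B(t)$ are defined by $B(t_0)=B$ and $B(\mu_kt)=\mu_kB(t)$.

\subsection{Semilocal rings}
A ring $A$ is \emph{semilocal} if $A/\rad A$ is semisimple. This property passes to quotients, and it holds for all endomorphism rings in a Krull--Schmidt category. We use two standard facts, see~\cite[\S20]{Lam}. First, over a semilocal ring, a surjection between free modules of the same finite rank is bijective. Second, an object $E$ with semilocal endomorphism ring cancels from direct sums: $X\oplus E\cong Y\oplus E$ implies $X\cong Y$ (Evans' theorem).

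\begin{Lem}\label{lem:inv}
Let $A$ and $C$ be semilocal rings. An $(A,C)$-bimodule $X$ of ranks $(1,1)$ is invertible.
\end{Lem}
\begin{proof}
We may assume that $X=A$, with $C$ acting through a homomorphism $\varphi\colon C\to A$. Let $u$ be a basis of $X$ over $C$. Then $\varphi$ is injective and $A=u\varphi(C)$. So $u$ has a right inverse, hence is a unit, and $\varphi$ is bijective.
\end{proof}

\subsection{Cluster structures}
Let $(\ce,\EE,\mathfrak s)$ be an extriangulated category~\cite{NP}. Examples are exact categories, triangulated categories and Higgs categories.

\begin{Def}\label{def:cs}
A \emph{cluster structure of type $B$} in $\ce$ consists of a class $\cp$ of objects and of objects $T_i(t)$, for $1\leqslant i\leqslant n$ and $t\in\TT_n$, such that the following hold for each $t$.
\begin{itemize}
\item[1)] The ring $\End(T_i(t))$ is semilocal, and $T_i(t)\notin\add(\{T_j(t)\}_{j\neq i}\cup\cp)$.
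\item[2)] We have $\EE(X,Y)=0$ for all $X,Y\in\{T_1(t),\ldots,T_n(t)\}\cup\cp$.
\item[3)] If $t'=\mu_kt$, then $T_j(t')=T_j(t)$ for $j\ne k$, and there are conflations
$$T_k(t')\to E_k^+\to T_k(t),\qquad T_k(t)\to E_k^-\to T_k(t'),$$
where $E_k^{\pm}=P^\pm\oplus\bigoplus_jT_j(t)^{[\pm b_{jk}(t)]_+}$ for some $P^\pm\in\add\cp$.
\end{itemize}
We say that $B$ \emph{admits a cluster structure} if one exists in some $\ce$.
\end{Def}

The objects of $\cp$ stand for the coefficients, and nothing is required of $P^\pm$. We will constantly use the following consequence of 2). If $X\in\add(\{T_j(t)\}_{j\ne k}\cup\cp)$, then each morphism $X\to T_k(t)$ factors through $E_k^+\to T_k(t)$, and each morphism $T_k(t)\to X$ factors through $T_k(t)\to E_k^-$.

\begin{Rem}\label{rem:restrict}
A cluster structure of type $B$ gives one for each principal submatrix of $B$, by adding the omitted objects $T_i(t_0)$ to $\cp$. It also gives one of type $-B$ in $\ce^{op}$. Categorifications by folding are included in the definition, with $T_i(t)$ the sum of the objects in an orbit.
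\end{Rem}

\section{The bimodules of a cluster structure}\label{s:bimod}

We fix a cluster structure of type $B$. We omit $t$ from the notation when it is clear.

\subsection{Rings and bimodules at a seed}
For a set $J$ of vertices, put $\co_J=\add(\{T_j\}_{j\notin J}\cup\cp)$, and let $I_J$ be the ideal of morphisms which factor through $\co_J$. For $i\ne j$, we define
$$H_i=\End(T_i)/I_{i},\qquad M_{ij}=\Hom(T_j,T_i)/I_{ij}.$$
By 1), the ring $H_i$ is semilocal and non-zero.

\begin{Lem}\label{lem:basic}
Let $i\ne j$.
\begin{itemize}
\item[a)] We have $H_i=\End(T_i)/I_{ij}$. Hence $M_{ij}$ is an $(H_i,H_j)$-bimodule, and $H_i(\mu_jt)=H_i(t)$.
\item[b)] If $j\to i$, then $M_{ij}$ has ranks $(-b_{ij},b_{ji})$. Otherwise $M_{ij}=0$.
\item[c)] If $k\neq i,j$ and $b_{ik}b_{jk}=0$, then $M_{ij}=\Hom(T_j,T_i)/I_{ijk}$.
\item[d)] The rings $H_i(t)$ and $H_i(\mu_it)$ are isomorphic.
\end{itemize}
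\end{Lem}
\begin{proof}
a) A composition $T_i\to T_j\to T_i$ factors through both $E_j^+$ and $E_j^-$, and one of these lies in $\co_{ij}$.

b) Put $T_i'=T_i(\mu_it)$ and consider the conflation $T_i'\xrightarrow{f}E_i^+\xrightarrow{g}T_i$. Write $E_i^+=T_j^m\oplus E_0$ with $m=[b_{ji}]_+$ and $E_0\in\co_{ij}$. The $m$ components $T_j\to T_i$ of $g$ generate $M_{ij}$ over $H_j$. In particular, $M_{ij}=0$ if $m=0$.

Let $m>0$, and let $u\colon T_j\to T_j^m$ be such that $gu=\beta\alpha$, where $\alpha\colon T_j\to O$ and $O\in\co_{ij}$. We can write $\beta=g\beta'$. Then $u-\beta'\alpha$ factors through $f$. Each morphism $T_j\to T_i'$ factors through $E_i^-$, which lies in $\co_{ij}$ because $m>0$. So $u\in I_{ij}$, and the components of $g$ form a basis over $H_j$. Dually, the components $T_j\to T_i$ of the inflation $T_j\to E_j^-$ form a basis over $H_i$.

c) A composition $T_j\to T_k\to T_i$ factors through both $E_k^+$ and $E_k^-$, and one of these lies in $\co_{ijk}$.

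d) Let $\delta\in\EE(T_i,T_i')$ be the class of the conflation in b). The exact sequence
$$\Hom(T_i,E_i^+)\to\End(T_i)\to\EE(T_i,T_i')\to0$$
shows that $\delta$ is a basis of $\EE(T_i,T_i')$ as a right $H_i(t)$-module. Dually, it is a basis as a left $H_i(\mu_it)$-module. The equation $\alpha'\delta=\delta\alpha$ defines the isomorphism.
\end{proof}

If $j\to l\to i$ at $t$, we put
$$M_{ilj}(t)=M_{il}(t)\ten_{H_l(t)}M_{lj}(t).$$
This bimodule has ranks $(b_{il}b_{lj},\,b_{jl}b_{li})$.

\subsection{Behaviour under mutation}

\begin{Prop}\label{prop:mut}
Let $L$ be a set of pairwise non-adjacent vertices such that $j\to l\to i$ at $t$ for each $l\in L$. Let $t'$ be obtained from $t$ by mutating once at each vertex of $L$. Then composition induces a morphism of $(H_i,H_j)$-bimodules
$$\phi\colon\bigoplus_{l\in L}M_{ilj}(t)\longrightarrow M_{ij}(t'),$$
whose cokernel is a quotient of $M_{ij}(t)$. If $b_{ij}(t)=0$, then $\phi$ is an isomorphism.
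\end{Prop}
\begin{proof}
The subcategory $\co=\co_{L\cup\{i,j\}}$ and the rings $H_i$, $H_j$ are the same at $t$ and $t'$. Let $u\colon T_j\to T_l(t)$ and $v\colon T_l(t)\to T_i$. Suppose that $u$ factors through an object $X$ of $\co_{lj}(t)$. The morphism $X\to T_l(t)$ factors through $E_l^+$, which is a sum of copies of $T_j$ and an object of $\co$. So, modulo morphisms factoring through $\co$, the morphism $u$ is a sum of compositions
$$T_j\to X\to T_j\to T_l(t).$$
The endomorphism $T_j\to X\to T_j$ vanishes in $H_j$. Hence $vu$ vanishes in $M_{ij}(t')$. Dually, $vu$ vanishes if $v\in I_{il}(t)$. Thus $\phi$ is well defined.

The morphisms which factor through $\co$ or through some $T_l(t)$, $l\in L$, vanish in the cokernel. So the cokernel is a quotient of $M_{ij}(t)$. If $b_{ij}(t)=0$, then $\phi$ is surjective. Its source and target are then both free of rank $\sum_lb_{il}(t)b_{lj}(t)=-b_{ij}(t')$ over the semilocal ring $H_i$. So $\phi$ is bijective.
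\end{proof}

\begin{Lem}\label{lem:comm}
Suppose that $i\to l\to j$ at $t$, and that $k\neq i,j,l$ is not adjacent to $l$. Then $M_{ilj}(\mu_lt)\cong M_{ilj}(\mu_l\mu_kt)$.
\end{Lem}
\begin{proof}
Put $Y_1=T_l(\mu_lt)$ and $Y_2=T_l(\mu_l\mu_kt)$. Column $l$ of $B(t)$ is not changed by $\mu_k$. So there are conflations $T_l(t)\to E\oplus P_a\to Y_a$ for $a=1,2$, where $P_a\in\add\cp$ and $E$ is a sum of objects $T_h(t)$ with $h\ne k,l$. By the dual of~\cite[Proposition 3.15]{NP}, there are an object $Y$ and conflations
$$E\oplus P_1\to Y\to Y_2,\qquad E\oplus P_2\to Y\to Y_1.$$
Both split by 2). Cancelling $E$ one summand at a time, we get $Y_1\oplus P_2\cong Y_2\oplus P_1$. Thus, modulo $\cp$, the objects at $\mu_lt$ and at $\mu_l\mu_kt$ differ only at the vertex $k$. By Lemma~\ref{lem:basic} a) and c), the rings $H_i,H_l,H_j$ and the bimodules $M_{il},M_{lj}$ do not depend on the object at $k$.
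\end{proof}

\section{Exchange matrices without cluster structures}\label{s:nogo}

\subsection{Bimodules with trivial products}
For a bimodule $M$ over a ring $C$, put $M^C=\{x\in M\mid cx=xc\text{ for all }c\in C\}$. If $M$ is a direct summand of a finite sum of copies of the bimodule $C$, then
\begin{equation}\label{eq:hirata}
M^C\ten_{Z(C)}C\cong M,
\end{equation}
because this holds for $M=C$. The use of such bimodules in the study of separable ring extensions goes back to Hirata~\cite{Hi}.

\begin{Prop}\label{prop:square}
Let $A$ and $C$ be non-zero semilocal rings, and let $V$ be an $(A,C)$-bimodule of ranks $(a,b)$, where $a,b\geqslant1$. Suppose that there are $(C,A)$-bimodules $U$, $W$ and isomorphisms of bimodules
$$V\ten_CU\cong A^m,\qquad W\ten_AV\cong C^m$$
for some $m\geqslant1$. Then $ab$ is a square.
\end{Prop}
\begin{proof}
\emph{Step 1: Reduction to a ring extension.}
We have $W^m\cong W\ten_AV\ten_CU\cong U^m$. After replacing $W$ by $W^m$, we therefore have
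$$V\ten_CW\cong A^N,\qquad W\ten_AV\cong C^N,\qquad N=m^2.$$
Let $A'\cong\mathrm{Mat}_a(A)$ be the ring of $A$-linear endomorphisms of $V$, acting on the right. Then $V$ is an invertible $(A,A')$-bimodule, and $C$ acts through a homomorphism $C\to A'$. As a right $C$-module, $A'\cong V^a$ is free of rank $ab$. We transport our bimodules along this Morita equivalence. So we may assume that $V=A$ for a homomorphism $C\to A$, that $A$ is a free right $C$-module of rank $ab$, and that
$$A\ten_CW\cong A^N\ \text{ as $A$-bimodules},\qquad W\cong C^N\ \text{ as $C$-bimodules}.$$
Put $Z=Z(C)$ and $R=A^C$. Choose a $C$-basis $w_1,\ldots,w_N$ of $W$ which lies in $W^C$. Then $A\ten_CW=\bigoplus_kA\ten w_k$, and hence $(A\ten_CW)^C=R\ten_ZW^C$.

\emph{Step 2: We have $A\cong R\ten_ZC$.}
Let $\iota\colon A\to A\ten_CW$ and $\pi\colon A\ten_CW\to A$ be morphisms of $A$-bimodules with $\pi\iota=1$. Write $\iota(1)=\sum_ky_k\ten w_k$ and put $z_l=\pi(1\ten w_l)$. The elements $y_k$ and $z_l$ lie in $R$. Define $\rho_{kl}\colon A\to C$ by $w_kx=\sum_l\rho_{kl}(x)w_l$. These are morphisms of $C$-bimodules, and
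$$x=\pi(\iota(1)x)=\sum_{k,l}\rho_{kl}(x)\,y_kz_l\qquad(x\in A).$$
So $A$ is a direct summand of the bimodule $C^{N^2}$, and~\eqref{eq:hirata} applies.

\emph{Step 3: A fibre of $R$ is a matrix algebra.}
Let $C_0$ be a simple artinian quotient of $C$, and let $\kappa$ be its centre. By Step 2, we have $A\ten_CC_0\cong(R\ten_Z\kappa)\ten_\kappa C_0$. Hence $R\ten_Z\kappa$ has dimension $ab$. Let $\bar\kappa$ be an algebraic closure of $\kappa$, and put $\bar R=R\ten_Z\bar\kappa$ and $\bar W=W^C\ten_Z\bar\kappa\cong\bar\kappa^N$. Applying $(-)^C\ten_Z\bar\kappa$ to $A\ten_CW\cong A^N$ gives an isomorphism of $\bar R$-bimodules
$$\bar R\ten_{\bar\kappa}\bar W\cong\bar R^N.$$
Here $\bar R$ acts from the left on the first factor and from the right on the second.

Let $J$ be a two-sided ideal of $\bar R$. Since $J\cdot\bar R^N=\bar R^N\cdot J$, we have $J\ten\bar W=\bar R\ten\bar WJ$. If $\bar WJ=0$, this gives $J=0$. Otherwise it gives $J=\bar R$. So $\bar R$ is a simple algebra of dimension $ab$ over an algebraically closed field, and $ab$ is a square.
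\end{proof}

\subsection{The matrices $B(r,s)$}

\begin{Prop}\label{prop:frame}
Consider a cluster structure and a vertex $t$ of $\TT_n$. Let $i,j,k,l_0,\ldots,l_d$ be distinct vertices such that the only arrows between them at $t$ are
$$j\to k\to i,\qquad i\to l_u\to j\quad(0\leqslant u\leqslant d).$$
Suppose that $b_{jk}b_{ki}=b_{ik}b_{kj}=d$, and that all entries of $B(t)$ between $\{i,j\}$ and the $l_u$ are $\pm1$. Then $M_{ikj}(t)\cong X^d$ for an invertible $(H_i,H_j)$-bimodule $X$.
\end{Prop}
\begin{proof}
We will not mutate at $i$ or $j$, so $H_i$ and $H_j$ stay fixed. Put $t_1=\mu_kt$ and $t_2=\mu_{l_d}\cdots\mu_{l_1}t_1$. Then $b_{ji}(t_1)=d$ and $b_{ji}(t_2)=0$. At $t_2$, we have $j\to l_u\to i$ for $u\geqslant1$, and $i\to l_0\to j$. Proposition~\ref{prop:mut}, applied at $t$ and at $t_2$, gives
$$M_{ikj}(t)\cong M_{ij}(t_1)\cong\bigoplus_{u=1}^dM_{il_uj}(t_2).$$
Fix $u\geqslant1$. At $\mu_{l_0}\mu_{l_u}t_2$, we have $b_{ji}=0$ and $j\to l_0\to i$. We apply Proposition~\ref{prop:mut} at $t_2$ with $L=\{l_u\}$, then at $\mu_{l_0}\mu_{l_u}t_2$ with $L=\{l_0\}$, and finally Lemma~\ref{lem:comm}. This gives
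$$M_{il_uj}(t_2)\cong M_{ij}(\mu_{l_u}t_2)\cong M_{il_0j}(\mu_{l_0}\mu_{l_u}t_2)\cong M_{il_0j}(\mu_{l_0}t_2).$$
The last bimodule does not depend on $u$. It has ranks $(1,1)$, so it is invertible by Lemma~\ref{lem:inv}.
\end{proof}

\begin{Thm}\label{thm:nogo}
Let $r$ and $s$ be coprime positive integers such that $rs$ is not a square. Then the matrix $B(r,s)$ of the weighted quiver~\eqref{eq:quiver}, which has rank $2rs+6$, admits no cluster structure.
\end{Thm}
\begin{proof}
Suppose that it admits one, and put $d=rs$. Proposition~\ref{prop:frame} applies at $t_0$ to the path $1\to2\to3$ with the vertices $p_u$. It also applies to $2\to3\to4$ with the vertices $q_u$. So there are invertible bimodules $X$ and $Y$ such that
$$M_{32}\ten_{H_2}M_{21}\cong X^d,\qquad M_{43}\ten_{H_3}M_{32}\cong Y^d.$$
Put $V=M_{32}$, $U=M_{21}\ten_{H_1}X^{-1}$ and $W=Y^{-1}\ten_{H_4}M_{43}$. Then $V\ten U\cong H_3^d$ and $W\ten V\cong H_2^d$. By Lemma~\ref{lem:basic}, the bimodule $V$ has ranks $(s,r)$. This contradicts Proposition~\ref{prop:square}.
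\end{proof}

\begin{Rem}
We have $-B(r,s)^T=B(s,r)$. Together with Remark~\ref{rem:restrict}, this shows that the theorem does not depend on sign or transposition conventions. It extends to every matrix which has $B(r,s)$ as a principal submatrix at some seed.
\end{Rem}

\section{The case of species type}\label{s:six}

\begin{Def}
A cluster structure is \emph{of species type} if $\ce$ is linear over a perfect field $\kk$ and each $H_i(t)$ is a finite-dimensional division algebra over $\kk$.
\end{Def}

\subsection{The matrix of a bimodule}\label{ss:matrix}
Let $H_i$ and $H_j$ be finite-dimensional division algebras over a perfect field $\kk$, and let $K$ be a Galois extension which splits them. Then $H_i\ten K$ is a product of copies of $\mathrm{Mat}_{n_i}(K)$, indexed by a finite set $\Omega_i$, and similarly for $H_j$. For a finite-dimensional $(H_i,H_j)$-bimodule $M$, let $[M]$ be the $\Omega_i\times\Omega_j$ matrix of multiplicities of the simple bimodules in $M\ten K$. This construction takes extensions to sums, tensor products to products, and duals to transposes.

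Suppose that $M$ has ranks $(a,b)$. Counting simple left and right modules, we find that
\begin{equation}\label{eq:sums}
\text{each row of $[M]$ has sum }an_i/n_j,\quad\text{each column has sum }bn_j/n_i.
\end{equation}
The product of these two integers is $ab$. In particular, if $a=b=1$, then $[M]$ is a permutation matrix.

\begin{Lem}\label{lem:dual}
In a cluster structure of species type, suppose that $j\to i$ at $t$, and put $t'=\mu_it$. For a suitable isomorphism $H_i(t)\cong H_i(t')$, we have $[M_{ji}(t')]=[M_{ij}(t)]^T$.
\end{Lem}
\begin{proof}
Consider the conflation $T_i(t')\xrightarrow{f}T_j^m\oplus E_0\xrightarrow{g}T_i(t)$. By the proof of Lemma~\ref{lem:basic} b), the components of $g$ identify $M_{ij}(t)$ with the column space $H_j^m$. Those of $f$ identify $M_{ji}(t')$ with the row space. The actions of $H_i(t)$ and $H_i(t')$ are then given by embeddings $\rho$ and $\rho'$ into $\mathrm{Mat}_m(H_j)$.

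For an endomorphism $\beta$ of the middle term, let $\bar\beta\in\mathrm{Mat}_m(H_j)$ be the class of its block on $T_j^m$. We have $\rho(\alpha)=\bar\beta$ if $\alpha g=g\beta$, and $\rho'(\alpha')=\bar\beta$ if $f\alpha'=\beta f$. By rigidity, each $\alpha$ and each $\alpha'$ arises in this way. For a given $\beta$, either equation can be solved if and only if $g\beta f=0$. So $\rho$ and $\rho'$ have the same image. This identifies $H_i(t)$ with $H_i(t')$, and $M_{ji}(t')$ with the $H_j$-dual of $M_{ij}(t)$.
\end{proof}

\subsection{A counterexample of rank six}

\begin{Thm}\label{thm:six}
The matrix
$$B_6=\begin{pmatrix}
0&23&1&0&-5&0\\
-1&0&1&1&0&-5\\
-1&-23&0&23&5&0\\
0&-1&-1&0&0&5\\
5&0&-5&0&0&0\\
0&5&0&-5&0&0
\end{pmatrix},$$
with skew-symmetrizer $(1,23,1,23,1,23)$, admits no cluster structure of species type.
\end{Thm}
\begin{proof}
Suppose that it admits one. By Lemma~\ref{lem:basic}, the cardinalities $|\Omega_i|$ do not depend on $t$. Applying~\eqref{eq:sums} to $M_{31}$, $M_{42}$ and $M_{32}$, we get $|\Omega_1|=|\Omega_3|$, $|\Omega_2|=|\Omega_4|$ and $|\Omega_2|=23^{\pm1}|\Omega_3|$. So we can choose $(i,k,j,l)$ among $(1,2,3,5)$ and $(2,3,4,6)$ in such a way that
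\begin{equation}\label{eq:card}
|\Omega_i|=|\Omega_j|=23\,|\Omega_k|.
\end{equation}
In both cases, the vertices $i,j,l$ have the same weight. There are five arrows $j\to l$, five arrows $l\to i$, one arrow $i\to j$ and a path $i\to k\to j$. The vertices $k$ and $l$ are not adjacent. Put $X=[M_{il}(t_0)]$. In what follows, $G_0,G_1,G_2$ denote permutation matrices.

At $t_1=\mu_it_0$, we have $j\to i\to l$ and $b_{jl}=0$. Proposition~\ref{prop:mut} and Lemma~\ref{lem:dual} give
$$[M_{lj}(t_0)]=[M_{li}(t_1)]\,[M_{ij}(t_1)]=X^TG_0.$$
At $t_2=\mu_lt_0$, we have $b_{ji}=24$. Since $M_{ij}(t_0)=0$, the morphism $M_{ilj}(t_0)\to M_{ij}(t_2)$ is surjective. Its kernel has ranks $(1,1)$, so
$$XX^TG_0=G_1+[M_{ij}(t_2)].$$
At $t_3=\mu_kt_2$, we have $j\to k\to i$ and $b_{ji}=1$. The source of $M_{ikj}(t_3)\to M_{ij}(t_2)$ has rank $23$, and its cokernel has rank at most $1$. So it is injective, with cokernel of ranks $(1,1)$. We obtain
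\begin{equation}\label{eq:XX}
XX^T=(G_1+G_2)G_0^{-1}+F,\qquad F=[M_{ik}(t_3)]\,[M_{kj}(t_3)]\,G_0^{-1}.
\end{equation}

By~\eqref{eq:sums} and~\eqref{eq:card}, the matrix $[M_{ik}(t_3)]$ has row sums $1$ and column sums $23$, and the reverse holds for $[M_{kj}(t_3)]$. So there is a partition of $\Omega_i$ into blocks of size $23$ such that each row of $F$ is the indicator function of a block. Each column of $F$ has sum $23$.

By~\eqref{eq:XX}, the diagonal entries of $XX^T$ are at most $3$. Hence the row sum of $X$ is at most $3$. It divides $25$, so it equals $1$, and the column sum is $25$. Therefore $XX^T$ is the matrix of an equivalence relation on $\Omega_i$ with classes of size $25$. Fix a class. By~\eqref{eq:XX}, the $25$ corresponding rows of $F$ are supported in this class. The class contains at most one block, so these rows are all equal. Then some column of $F$ has sum at least $25$, a contradiction.
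\end{proof}

\begin{Rem}
Mutation of a species with potential adds tensor products, dualizes the bimodules at the mutated vertex, and removes pairs of mutually dual summands. If no $2$-cycles remain after the three mutations used above, then~\eqref{eq:XX} holds. So no species over a perfect field which realizes $B_6$ carries a non-degenerate potential.
\end{Rem}

\section{Cluster categories for skew-symmetrizable matrices}\label{s:exist}

Let $B$ have a skew-symmetrizer $(d_1,\ldots,d_n)$ satisfying $(*)$. Multiplying all $d_i$ by a suitable squarefree integer, we may assume that the parity in $(*)$ is odd for every prime. Put
$$\Sigma_i=\{(p,v_p(d_i))\mid p\text{ prime},\ v_p(d_i)\text{ odd}\}.$$
Condition $(*)$ now says that
\begin{equation}\label{eq:triple}
\Sigma_i\cap\Sigma_j\cap\Sigma_k=\emptyset\quad\text{for pairwise distinct }i,j,k.
\end{equation}

\subsection{A family of division algebras}
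Choose $N$ with $v_p(d_i)\leqslant2N$ for all $p$ and $i$. Consider the $\mathbb C$-algebra with generators $z_{p,a}$, for $p\mid d_1\cdots d_n$ and $1\leqslant a\leqslant2N$, and relations
$$z_{p,2a-1}z_{p,2a}=e^{2\pi\sqrt{-1}/p}\,z_{p,2a}z_{p,2a-1}\qquad(1\leqslant a\leqslant N),$$
all other pairs of generators commuting. It is a domain, and it is free of finite rank over the central polynomial ring in the elements $\xi_{p,a}=z_{p,a}^p$. Let $\kk$ be the fraction field of this polynomial ring. After extending scalars to $\kk$, we obtain a finite-dimensional division algebra.

Let $D_i$ be the $\kk$-subalgebra generated by the $z_{p,a}$ with $a\leqslant v_p(d_i)$. It is a division algebra of dimension $d_i$. Its centre is generated by the $z_{p,a}$ with $(p,a)\in\Sigma_i$, and it is the tensor product of its centre with symbol algebras. So all the $D_i$ are split by the finite Galois extension $K=\kk(\xi_{p,a}^{1/p})_{p,a}$. In the notation of Section~\ref{ss:matrix}, we have
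$$\Omega_i=\prod_{(p,a)\in\Sigma_i}\ZZ/p,$$
and the Galois group acts by translations. For $i\neq j$, put
$$G_{ij}=\prod_{(p,a)\in\Sigma_i\cap\Sigma_j}\ZZ/p.$$
For $x\in\Omega_i$ and $y\in\Omega_j$, we write $x-y\in G_{ij}$ for the difference of their projections.

\begin{Lem}\label{lem:simple}
The simple $(D_i,D_j)$-bimodules $L^\gamma$ are indexed by $\gamma\in G_{ij}$. They all have dimension $\operatorname{lcm}(d_i,d_j)$. There is a positive integer $w_{ij}=w_{ji}$ such that $[L^\gamma]_{xy}$ equals $w_{ij}$ if $x-y=\gamma$, and $0$ otherwise.
\end{Lem}
\begin{proof}
The simple factors of the separable algebra $D_i\ten D_j^{op}$ correspond to the Galois orbits in $\Omega_i\times\Omega_j$. These orbits are the fibres of $(x,y)\mapsto x-y$. The matrix of a simple bimodule is constant on its orbit and zero elsewhere.

The algebra generated by $D_i$ and $D_j$ is a bimodule of dimension $\operatorname{lcm}(d_i,d_j)$. It is simple, since this number divides the dimension of every bimodule. Twist its left action by the automorphisms of $D_i$ which multiply the $z_{p,a}$, $(p,a)\in\Sigma_i\cap\Sigma_j$, by $p$-th roots of unity. This yields a simple bimodule for each $\gamma$. Finally, all orbits have the same size, so the non-zero entry is independent of $\gamma$ and symmetric in $i$ and $j$.
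\end{proof}

\subsection{Balanced covers}

\begin{Def}
A skew-symmetric integer matrix $C$ indexed by $\bigsqcup_i\Omega_i$ is a \emph{balanced cover} of $B$ if it vanishes on each $\Omega_i\times\Omega_i$ and the following hold for $i\ne j$.
\begin{itemize}
\item[(i)] For $y\in\Omega_j$ and $x\in\Omega_i$, we have $c_{yx}=w_{ij}\,m_{ji}(x-y)$. Here $m_{ji}\colon G_{ij}\to\ZZ$ is a function any two values of which differ by at most $1$.
\item[(ii)] For $y\in\Omega_j$, we have $\sum_{x\in\Omega_i}c_{yx}n_i=n_jb_{ji}$.
\end{itemize}
\end{Def}

A function as in (i) does not take both positive and negative values. So each non-zero entry $c_{yx}$ has the sign of $b_{ji}$. If $j\to i$, we put $M_{ij}=\bigoplus_\gamma(L^\gamma)^{m_{ji}(\gamma)}$, so that $[M_{ij}]_{xy}=c_{yx}$. By~\eqref{eq:sums}, condition (ii) means that $\dim_\kk M_{ij}=d_jb_{ji}$. This number is divisible by $\operatorname{lcm}(d_i,d_j)$. So a balanced cover exists: we distribute the required number of simple bimodules as evenly as possible over $G_{ij}$.

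\begin{Lem}\label{lem:cover}
If $C$ is a balanced cover of $B$, then mutation at all vertices of $\Omega_k$ gives a balanced cover of $\mu_kB$.
\end{Lem}
\begin{proof}
The vertices of $\Omega_k$ are pairwise non-adjacent, so their rows and columns only change sign. The other entries change only for the pairs $i,j$ with $j\to k\to i$, and then $i\ne j$. For such a pair, $c_{yx}$ increases by
$$\sum_{z\in\Omega_k}c_{yz}c_{zx}=w_{jk}w_{ik}\sum_{z\in\Omega_k}m_{jk}(z-y)\,m_{ki}(x-z).$$
By~\eqref{eq:triple}, the two factors depend on disjoint sets of coordinates of $z$. Hence the sum is independent of $x$ and $y$. It is an entry of $[M_{ik}\ten_{D_k}M_{kj}]$, so it is divisible by $w_{ij}$. Therefore $m_{ji}$ changes by an integer constant, and (i) is preserved. So is (ii), because
$$\sum_{x,z}c_{yz}c_{zx}n_i=\sum_zc_{yz}n_kb_{ki}=n_jb_{jk}b_{ki}.\qedhere$$
\end{proof}

\subsection{The cluster category}
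We use two results on quivers with potential over $K$. Let $Q$ be the quiver of a skew-symmetric matrix $C$.
\begin{itemize}
\item[(Q1)] There are countably many non-zero polynomials in the coefficients of a potential on $Q$ whose non-vanishing implies that the potential is non-degenerate \cite[Corollary 7.4]{DWZ}.
\item[(Q2)] For a non-degenerate potential, the cluster category of the complete Ginzburg dg algebra has a cluster structure of type $C$ with $\cp=\emptyset$. It starts at the summands of the free module. At each seed, the endomorphism algebra is the complete Jacobian algebra of the mutated quiver with potential.
\end{itemize}
For (Q2), see \cite[Theorem 3.2]{KY} and \cite[Section 2]{Pl}. The proofs of these statements do not use that the field is algebraically closed.

\begin{Thm}\label{thm:exist}
There is a potential on the species $(D_i,M_{ij})$, with complete Ginzburg dg algebra $\Gamma$, such that $\cc=\per\Gamma/\pvd\Gamma$ has a cluster structure of type $B$ with $\cp=\emptyset$. Each $\End(T_i(t))$ is local, and $H_i(t)\cong D_i$.
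\end{Thm}
\begin{proof}
\emph{Step 1: The dg algebra.}
Let $C$ be a balanced cover of $B$, with quiver $Q$ and bimodules $M_{ij}$. Put $S=\prod_iD_i$ and $M=\bigoplus M_{ij}$. A potential is an element of $\prod_{r\geqslant2}M^{\ten_Sr}\ten_{S^e}S$. Since $S$ is separable, a potential and the reduced trace of $S$ define a complete Ginzburg dg algebra $\Gamma$, see~\cite{VdB,KL}. This construction commutes with the finite extension $K/\kk$. Moreover, $\Gamma\ten K$ is Morita equivalent to the Ginzburg dg algebra of a potential on $Q$. In this way, our potentials are a $\kk$-form of the space of potentials on $Q$.

Choose coordinates on this $\kk$-form, and expand the polynomials of (Q1) in a basis of $K$ over $\kk$. Their coefficients generate a countable subfield of $\kk$. As $\kk$ is uncountable, we can choose a potential whose coordinates are algebraically independent over this subfield. It is non-degenerate over $K$.

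Let $\cc_K$ be the cluster category of $\Gamma\ten K$. Extension and restriction of scalars preserve $\per$ and $\pvd$, so they induce an adjoint pair between $\cc$ and $\cc_K$. Hence
\begin{equation}\label{eq:bc}
\Hom_{\cc_K}(X_K,Y_K)=\Hom_\cc(X,Y)\ten K\qquad(X,Y\in\cc).
\end{equation}

\emph{Step 2: Descent of morphisms.}
Suppose that $\End(Y_K)/\rad$ is finite-dimensional and that $f$ generates $\Hom(X_K,Y_K)$ over $\End(Y_K)$. We claim that $uf$ is defined over $\kk$ for some automorphism $u$ of $Y_K$. The dual statement is proved in the same way.

Let $\lambda_1=1,\lambda_2,\ldots,\lambda_e$ be a basis of $K$ over $\kk$. Write $f=\sum_a\lambda_af_a$ with $f_a\in\Hom(X,Y)$. For $a>1$, choose $u_a$ with $f_a=u_af$, and put $u_1=1-\sum_{a>1}\lambda_au_a$. Then $f_1=u_1f$ as well. The determinant of $\sum_a\tau_au_a$ acting on $\End(Y_K)/\rad$ is a polynomial in $\tau$ which does not vanish at $\tau=\lambda$. Since $\kk$ is infinite, it does not vanish at some $\tau\in\kk^e$. Then $u=\sum_a\tau_au_a$ is as required.

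\emph{Step 3: The objects.}
For $t\in\TT_n$, replace each mutation $\mu_k$ on the path from $t_0$ to $t$ by the mutations at all vertices of $\Omega_k$. By Lemma~\ref{lem:cover}, this gives a balanced cover $C(t)$ of $B(t)$. By (Q2), it gives objects $\Gamma_x(t)$ of $\cc_K$. We construct, by induction on the distance from $t_0$, objects $T_i(t)$ of $\cc$ with
\begin{equation}\label{eq:form}
T_i(t)_K\cong\bigoplus_{x\in\Omega_i}\Gamma_x(t)^{n_i}.
\end{equation}
At $t_0$, we take the summands of $\Gamma$ given by the factors of $S$.

Let $t'=\mu_kt$, and put $E^\pm=\bigoplus_jT_j(t)^{[\pm b_{jk}(t)]_+}$. Take the sum of $n_k$ copies of the exchange triangles at all $z\in\Omega_k$. By condition (ii), we get triangles
$$T_k(t)_K\xrightarrow{f}E^-_K\to Y\to,\qquad Y\to E^+_K\xrightarrow{g}T_k(t)_K\to,$$
where $Y=\bigoplus_{z\in\Omega_k}\Gamma_z(t')^{n_k}$. By rigidity, $f$ and $g$ generate their morphism spaces over $\End(E^-_K)$ and $\End(E^+_K)$ respectively. By Step 2, we may assume that both are defined over $\kk$.

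Let $Y^-$ be the cone of $f$ and $Y^+$ the cocone of $g$ in $\cc$. Both become isomorphic to $Y$ over $K$. Applying Step 2 to an isomorphism $Y^+_K\to Y^-_K$, we get $Y^+\cong Y^-$. We define $T_k(t')=Y^-$. Then~\eqref{eq:form} holds at $t'$, and we have the two triangles required in Definition~\ref{def:cs}.

\emph{Step 4: The remaining conditions.}
Rigidity follows from~\eqref{eq:bc} and~\eqref{eq:form}. The quiver of $C(t)$ has no arrows inside $\Omega_i$. So, by (Q2), the ideal $I_i\ten K$ is the radical of $\End(T_i(t)_K)$. Hence $I_i$ lies in the radical of $\End(T_i(t))$, and $H_i(t)$ is non-zero and finite-dimensional. This gives condition 1). We have $H_i(t_0)=D_i$, so $H_i(t)\cong D_i$ by Lemma~\ref{lem:basic}. It follows that $\End(T_i(t))$ is local.
\end{proof}

\begin{Rem}
Coefficients of geometric type can be lifted exactly. Give each frozen vertex the weight $(d_1\cdots d_n)^2$. Then any extended exchange matrix completes to a square skew-symmetrizable matrix which still satisfies~\eqref{eq:triple}. We apply the theorem to this matrix and freeze the new vertices.
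\end{Rem}

\begin{Cor}\label{cor:sharp}
\leavevmode
\begin{itemize}
\item[a)] All matrices having a skew-symmetrizer with entries in a set $\Delta$ admit a cluster structure if and only if $dd'$ is a square for all $d,d'\in\Delta$.
\item[b)] All skew-symmetrizable $n\times n$ matrices admit a cluster structure of species type if and only if $n\leqslant5$.
\end{itemize}
\end{Cor}
\begin{proof}
If all products $dd'$ are squares, then for each $p$ one parity does not occur among the $v_p(d_i)$. If $n\leqslant5$, then one parity occurs at most twice. In both cases, Theorem~\ref{thm:exist} applies. If $dd'$ is not a square, we apply Theorem~\ref{thm:nogo} with $r/s=d/d'$. If $n\geqslant6$, we add $n-6$ isolated vertices to $B_6$ and use Theorem~\ref{thm:six} and Remark~\ref{rem:restrict}.
\end{proof}

\section{Relation with $\tau$-tilting theory}\label{s:tau}

\subsection{Algebras realizing a $g$-vector fan}
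Let $A$ be a finite-dimensional algebra over an arbitrary field, with indecomposable projective modules $P_1,\ldots,P_n$. In this section, $D_i$ denotes the division algebra $\End(P_i)/\rad\End(P_i)$.

We say that $A$ \emph{realizes} $B$ if, for each $t\in\TT_n$, the $g$-vectors~\cite{FZ07} at $t$ are the classes of the indecomposable summands of a two-term silting complex. Classes are taken in the basis $[P_1],\ldots,[P_n]$. In other words, the $g$-vector fan of $B$ is a subfan of the $g$-fan of $A$.

\begin{Lem}\label{lem:green}
Suppose that $A$ realizes $B$. Let $t$ be reached from $t_0$ without mutating at $k$, and let $\bigoplus_jT_j$ be the silting complex at $t$. Then $T_k=P_k$, and the minimal left $\add\{T_j\}_{j\ne k}$-approximation of $P_k$ has target $\bigoplus_jT_j^{[-b_{jk}(t)]_+}$. Its cone is the new summand at $\mu_kt$.
\end{Lem}
\begin{proof}
Two-term presilting complexes are determined by their classes, and an almost complete one has exactly two completions~\cite{AIR,DIJ}. So $T_k=P_k$. The cone of the approximation is again two-term, so it is the new summand at $\mu_kt$.

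The $k$-th $c$-vector at $t$ has $k$-th entry $1$. It is therefore non-negative, by sign-coherence~\cite{GHKK}. The recursion of \cite[Section 6]{FZ07} then reads $g_k'=-g_k+\sum_j[-b_{jk}(t)]_+g_j$. Since the $g_j$ are linearly independent, this determines the target.
\end{proof}

For $i\neq j$, let $V_{ij}$ be the quotient of $\Hom(P_j,P_i)$ by $\rad\End(P_i)\cdot\Hom(P_j,P_i)$ and by the morphisms which factor through $\add\{P_h\}_{h\neq i,j}$. This is a $(D_i,\End(P_j))$-bimodule. Its dimension over $D_i$ is the multiplicity of $P_i$ in the minimal left approximation of $P_j$. If $A$ realizes $B$, this multiplicity is $[-b_{ij}]_+$. When it equals $1$, the right action gives an embedding $D_j\to D_i$.

\begin{Prop}\label{prop:threelines}
Suppose that $A$ realizes $B$. Let $i,j,k,l_0,l_1,l_2$ be distinct vertices such that the only arrows between them are
$$j\rightrightarrows i,\qquad i\to k\to j,\qquad i\to l_u\to j\quad(u=0,1,2).$$
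Assume that $i$, $j$ and the $l_u$ have the same weight, and that the weight of $k$ is twice or half of it. Then $D_i\cong D_j$. Moreover, if the bimodule $V_{jk}$ is simple, it has an endomorphism which is not multiplication by an element of $Z(D_j)$.
\end{Prop}
\begin{proof}
Put $N=V_{ij}$, so that $\dim_{D_i}N=2$, and put $L=\{k,l_0,l_1,l_2\}$. For $x\in L$, let $T_x$ be the cone of the minimal left approximation $\alpha_x\colon P_x\to E_x$ at $t_0$. Let $N_x\subseteq N$ be the sub-bimodule given by the morphisms which factor through $\add T_x$.

The approximation of $P_j$ at $t_0$ involves no $P_x$ with $x\in L$. So we have:
\begin{itemize}
\item[$(\dagger)$] modulo $\rad\End(P_i)\cdot\Hom(P_j,P_i)$, each composition $P_j\to P_x\to P_i$ with $x\in L$ factors through $\add\{P_h\}_{h\notin L\cup\{i,j\}}$.
\end{itemize}

\emph{Step 1: The bimodule $N$ is trivial.}
Mutate at the vertices of a subset $L'$ of $L$. They are pairwise non-adjacent, so by Lemma~\ref{lem:green} the new summands are the $T_x$, $x\in L'$. By $(\dagger)$, the multiplicity of $P_i$ in the approximation of $P_j$ at the new seed is the dimension of $N/\sum_{x\in L'}N_x$. By Lemma~\ref{lem:green}, this multiplicity is $1$ for $L'=\{l_u\}$. It is $0$ for $L'=\{l_u,l_v\}$ with $u\ne v$, and for $L'=\{k\}$. So the $N_{l_u}$ are three distinct lines, and $N_k=N$.

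Choose a basis $e_0,e_1$ of $N$ such that these lines are spanned by $e_0$, $e_1$ and $e_0+e_1$. The right action preserves them. So $e_ah=\varphi(h)e_a$ for a homomorphism $\varphi\colon\End(P_j)\to D_i$ independent of $a$. It induces an embedding $D_j\to D_i$. We also have embeddings $D_i\to D_{l_0}\to D_j$, so $\varphi$ induces an isomorphism. We use it to write $D=D_i=D_j$. Then $N\cong D^2$ as a $D$-bimodule.

\emph{Step 2: A sub-bimodule of relations.}
Put $V=V_{jk}$ and $\alpha=\alpha_k$. Write $E_k=P_j^m\oplus E_0$ with $E_0\in\add\{P_h\}_{h\neq i,j,k}$. The components $P_k\to P_j$ of $\alpha$ form a $D$-basis of $V$, so that
$$N^m=N\ten_DV\cong V\oplus V.$$
Let $R\subseteq N^m$ consist of the classes of the restrictions $f|_{P_j^m}$, where $f\colon E_k\to P_i$ satisfies $f\alpha=0$. For each $\beta\in\End(P_k)$, there is $h\in\End(E_k)$ with $h\alpha=\alpha\beta$. So $R$ is a sub-bimodule of $V\oplus V$.

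Each morphism $P_j\to T_k$ lifts to $E_k$. Hence the components of the elements of $R$ generate $N_k=N$ as a $D$-bimodule. In particular, $R$ is not contained in $N'\ten_DV$ for any proper sub-bimodule $N'$ of $N$.

We claim that $R\neq N^m$. Each morphism $P_k\to P_i$ has the form $f\alpha$. If $R=N^m$, we can choose $f$ such that $f|_{P_j^m}$ has class zero. By $(\dagger)$, the morphism $f\alpha$ then factors through $\add\{P_h\}_{h\neq i,j,k}$ modulo $\rad\End(P_i)\cdot\Hom(P_k,P_i)$. So $P_i$ does not occur in the approximation of $P_k$ at $\mu_jt_0$. But $k\to i$ at $\mu_jt_0$, which contradicts Lemma~\ref{lem:green}.

\emph{Step 3: Conclusion.}
Suppose that $V$ is simple. By Step 2, the sub-bimodule $R$ of $V\oplus V$ differs from $0$, $0\oplus V$ and $V\oplus V$. So it is the graph of an endomorphism $c$ of $V$. If $c$ were multiplication by an element of $Z(D)$, then $N'=D(e_0+ce_1)$ would be a proper sub-bimodule of $N$ with $R=N'\ten_DV$. This was excluded in Step 2.
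\end{proof}

\subsection{A $g$-vector fan which is not realized}

\begin{Thm}\label{thm:fan}
Let $B$ be the $10\times10$ matrix of the weighted quiver with arrows
$$1\to2\to3\to4,\qquad3\rightrightarrows1,\qquad4\rightrightarrows2,\qquad1\to p_u\to3,\qquad2\to q_u\to4,$$
where $u=0,1,2$. The vertices $1,3,p_u$ have weight $1$, and $2,4,q_u$ have weight $2$. Then no finite-dimensional algebra realizes $B$.
\end{Thm}
\begin{proof}
Suppose that $A$ realizes $B$. Proposition~\ref{prop:threelines} applies to $(i,k,j)=(2,3,4)$ with the $q_u$, and to $(1,2,3)$ with the $p_u$. In particular, $D_2\cong D_4$.

The bimodule $V_{43}$ has dimension $1$ over $D_4$. So it is simple, and it is given by an embedding $D_3\subseteq D_4$. By the proposition, some non-central element $c$ of $D_4$ commutes with $D_3$. Hence $D_3\ne D_4$, and $\dim D_2=\dim D_4\geqslant2\dim D_3$.

The bimodule $V_{32}$ has dimension $2\dim D_3$ over the ground field, and its composition factors are right vector spaces over $D_2$. So it is simple, it has dimension $1$ over $D_2$, and $\dim D_2=2\dim D_3$. Thus $D_3$ has index $2$ in $D_4$, and it must be the whole centralizer of $c$. It follows that $Z(D_3)$ contains both $Z(D_4)$ and $c$. Therefore
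\begin{equation}\label{eq:centres}
\dim Z(D_3)>\dim Z(D_4)=\dim Z(D_2).
\end{equation}

On the other hand, $V_{32}$ is given by an embedding $D_3\subseteq D_2$ of index $2$. By the proposition, the centralizer of $D_3$ in $D_2$ contains an element $c'$ outside $Z(D_3)$. Then $D_2=D_3\oplus D_3c'$, so $Z(D_3)\subseteq Z(D_2)$. This contradicts~\eqref{eq:centres}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem{Am} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).

\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

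\bibitem{BMV} A.~B.~Buan, B.~R.~Marsh and D.~F.~Vatne, \emph{Cluster structures from 2-Calabi--Yau categories with loops}, Math. Z. 265 (2010).

\bibitem{De} L.~Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory 14 (2011).

\bibitem{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

\bibitem{FST} A.~Felikson, M.~Shapiro and P.~Tumarkin, \emph{Cluster algebras of finite mutation type via unfoldings}, Int. Math. Res. Not. (2012).

\bibitem{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

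\bibitem{GLS06} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem{GLS17} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017).

\bibitem{GL} J.~Geuenich and D.~Labardini-Fragoso, \emph{Species with potential arising from surfaces with orbifold points of order 2}, Part I: Math. Z. 286 (2017); Part II: Int. Math. Res. Not. (2020).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{Hi} K.~Hirata, \emph{Some types of separable extensions of rings}, Nagoya Math. J. 33 (1968).

\bibitem{KL} B.~Keller and J.~Liu, \emph{On Amiot's conjecture}, arXiv:2311.06538.

\bibitem{KW} B.~Keller and Y.~Wu, \emph{Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces}, arXiv:2307.12279.

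\bibitem{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem{LZ} D.~Labardini-Fragoso and A.~Zelevinsky, \emph{Strongly primitive species with potentials I: Mutations}, Bol. Soc. Mat. Mex. 22 (2016).

\bibitem{Lam} T.~Y.~Lam, \emph{A first course in noncommutative rings}, second edition, Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{NP} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019).

\bibitem{Pl} P.-G.~Plamondon, \emph{Cluster characters for cluster categories with infinite-dimensional morphism spaces}, Adv. Math. 227 (2011).

\bibitem{Ru} D.~Rupel, \emph{Quantum cluster characters for valued quivers}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{VdB} M.~Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. 21 (2015).

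\bibitem{Wu} Y.~Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. 424 (2023).

\end{thebibliography}

\end{document}
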